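\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\negl}{O(N^{-\infty})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\smax}{smax}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Gaussian Tails and the Gumbel Law for the Whole Eigenbasis\\ of a Wigner Matrix}
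\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prescribe a threshold for each of the $N^2$ eigenvector entries of a real or complex generalised Wigner matrix. We show that the probability that some entry exceeds its threshold is the same as for independent Gaussians, up to a relative error $N^{-c}$ and an additive error $N^{-D}$. The matrix entries need only $p>4$ moments, every $D<p/2-2$ is allowed, and both exponents are sharp. This gives the Gumbel law for the largest entry of the whole eigenbasis without moment matching, and exact asymptotics for the probability that delocalisation fails. The proof combines the sign symmetry of Gaussian-divisible matrices with a comparison of small probabilities.
\end{abstract}

\section{Introduction}
The eigenvectors of a GOE ($\beta=1$) or GUE ($\beta=2$) matrix are the columns of a Haar distributed matrix $U$. For many purposes the entries of $\sqrt NU$ behave like independent copies of a standard real or complex Gaussian $Z$, with $\E|Z|^2=1$. Put
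\begin{align}
T(x):=\P(|Z|^2>x),\qquad b(n):=\begin{cases}2\log n-\log(\pi\log n)&\beta=1,\\ \log n&\beta=2,\end{cases}
\end{align}
so that $nT(b(n)+x)\to e^{-\beta x/2}$ as $n\to\infty$. Jiang \cite{Jiang} showed that the Gaussian picture correctly predicts the largest of all $N^2$ entries:
\begin{align}
\lim_{N\to\infty}\P\Bigl(N\max_{j,k}|U_{jk}|^2-b(N^2)\le x\Bigr)=e^{-e^{-\beta x/2}}.\label{eq:jiang}
\end{align}
We study the universality of \eqref{eq:jiang}, and of the corresponding tail probabilities, in the following class.

\begin{definition}\label{def:wigner}
Let $4<p\le\infty$. A real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $N\times N$ matrix $W$ is a \textbf{generalised Wigner matrix of order $p$} if the entries $W_{ij}$, $i\le j$, are independent and centred, and
\begin{align}
\sum_j\E|W_{ij}|^2=1,\qquad \E|W_{ij}|^2\ge\frac{c_0}N,\qquad \E|W_{ij}|^p\le\frac{C_p}{N^{p/2}}.\label{eq:wigner}
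\end{align}
For $p=\infty$ the last bound is required for every finite exponent. If $\beta=2$ and $i<j$, we require the covariance matrix of $(\Re W_{ij},\Im W_{ij})$ to be at least $c_0/N$ and, when $p<\infty$, these two variables to be independent.
\end{definition}

Delocalisation of the eigenvectors $\mbf u_k$ of Wigner matrices goes back to Erd\H os--Schlein--Yau \cite{ESY}. For subexponential entries, Benigni--Lopatto \cite{BL22} obtained the optimal order $N\|\mbf u_k\|_\infty^2\lesssim\log N$ and raised the question of the universality of \eqref{eq:jiang}. Finitely many entries are asymptotically Gaussian by work of Bourgade--Yau \cite{BY}, Marcinek--Yau \cite{MY} and Benigni--Lopatto \cite{BL26}. Bao--Bucht--Schnelli \cite{BBS} found the law of the largest entries of edge eigenvectors.

Two recent papers are closest to ours. For $p=\infty$ and constant variances, Osman \cite{Osman} shows that $N\|\mbf u_k\|^2_\infty$ exceeds $b(N^{D+1})$ with probability $O(N^{-D}\log^CN)$, gives bounds up to constants for spectral windows, and obtains the Gumbel law for the eigenvector at a fixed energy. He also proves \eqref{eq:jiang} for complex matrices, and for real matrices whose first four moments match the GOE. Benigni--Lopatto \cite{BL26} prove the Gumbel law and the Poisson limit for one eigenvector of fixed index, assuming subexponential entries. For entries with a smooth density, they also bound the Kolmogorov distance to the Gaussian law for up to $N^{1/2-\epsilon}$ eigenvector entries.

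Here we prove a single estimate that covers all $N^2$ entries at once, in any basis and with a relative error. It removes the moment matching condition from \eqref{eq:jiang} and the logarithm from Osman's tail bound, and it needs only $4+\epsilon$ moments.

\subsection{Main Results}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$ and $\mbf u_1,\dots,\mbf u_N$ any measurable choice of orthonormal eigenvectors. Let $\mbf q_1,\dots,\mbf q_N$ be a deterministic orthonormal basis of $\R^N$ ($\beta=1$) or $\mathbb C^N$ ($\beta=2$), and set
\[
Y_{kj}:=N|\mbf q_j^*\mbf u_k|^2 .
\]
For an array of thresholds $\mbf x=(x_{kj})$, let
\[
Q(\mbf x):=1-\prod_{k,j}\bigl(1-T(x_{kj})\bigr)
\]
be the probability that some $|Z_{kj}|^2$ exceeds $x_{kj}$, where the $Z_{kj}$ are independent copies of $Z$.

\begin{theorem}[Gaussian tails for the whole eigenbasis]\label{thm1}
Let $W$ be a generalised Wigner matrix of order $p$ and let $0<D<p/2-2$. There is a $c>0$ such that, for all large $N$, uniformly in the basis and in $\mbf x\in[0,\infty]^{N\times N}$,
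\begin{align}
\bigl|\P(Y_{kj}>x_{kj}\text{ for some }k,j)-Q(\mbf x)\bigr|\le N^{-c}Q(\mbf x)+N^{-D}.\label{eq:main}
\end{align}
\end{theorem}

In particular, the arrays $(Y_{kj})$ and $(|Z_{kj}|^2)$ are polynomially close in the Kolmogorov distance on $\R^{N^2}$. An infinite threshold discards the corresponding entry, so \eqref{eq:main} applies to every subarray. Since the error is relative, it also determines small probabilities. Below, $\rho_{sc}$ is the semicircle law.

\begin{theorem}[Exact delocalisation probabilities]\label{thm2}
Let $W$ and $D$ be as in Theorem \ref{thm1}. Uniformly in $k\in[N]$,
\begin{align}
\P\bigl(N\|\mbf u_k\|_\infty^2>b(N^{D+1})\bigr)=(1+o(1))N^{-D}.\label{eq:single}
\end{align}
If $D>1$ and $\epsilon>0$, then uniformly in intervals $I$ with $N\rho_{sc}(I)\ge N^\epsilon$,
\begin{align}
\P\Bigl(\max_{k:\lambda_k\in I}N\|\mbf u_k\|_\infty^2>b(N^{D+1})\Bigr)=(1+o(1))N^{1-D}\rho_{sc}(I).\label{eq:window}
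\end{align}
\end{theorem}

These sharpen \cite[Theorem 1.1]{Osman}, which has a logarithmic loss in \eqref{eq:single} and gives no lower bound in \eqref{eq:window} for real matrices. For $\beta=1$ the centring printed there is smaller than ours by $\log4$; ours agrees with \cite{Jiang,BL26}.

\begin{theorem}[Gumbel and Poisson laws]\label{thm3}
Let $W$ be a generalised Wigner matrix of order $p>4$, and let $\mc S\subset[N]^2$ be deterministic with $|\mc S|\to\infty$. On each half-line $(y,\infty)$, the points $Y_{kj}-b(|\mc S|)$, $(k,j)\in\mc S$, converge in law to a Poisson process of intensity $\frac\beta2e^{-\beta x/2}\diff x$. In particular,
\begin{align}
\lim_{N\to\infty}\P\Bigl(\max_{k\in[N]}N\|\mbf u_k\|_\infty^2-b(N^2)\le x\Bigr)=e^{-e^{-\beta x/2}}.
\end{align}
\end{theorem}

The choice $\mc S=\{k\}\times[N]$ extends the fixed index result of \cite{BL26} from subexponential entries to $4+\epsilon$ moments. The choice $\mc S=[N]\times\{1\}$ gives the Gumbel law for $\max_kN|\mbf q^*\mbf u_k|^2$ in any direction $\mbf q$, a problem mentioned by Erd\H os--McKenna \cite{EM}. The next example shows that the conditions on $p$ and $D$ are sharp.

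\begin{proposition}[Optimality]\label{prop:sharp}
For every finite $p\ge4$ there are real symmetric matrices with independent centred entries satisfying \eqref{eq:wigner} such that $\P(\max_k\|\mbf u_k\|_\infty\ge1/3)\gtrsim N^{2-p/2}$. Hence Theorem \ref{thm1} fails for $D>p/2-2$, and Theorem \ref{thm3} fails for $p=4$.
\end{proposition}

Three things are not addressed. Our exponent $c$ is small, and for few entries and smooth densities the rates in \cite{BL26} are much better. We do not treat the microscopic windows or the fixed energy statement of \cite{Osman}. Finally, the law of $\sqrt NW_{ij}$ in Proposition \ref{prop:sharp} depends on $N$. For a fixed law we do not know whether the Lee--Yin condition \cite{LY}, $s^4\P(\sqrt N|W_{ij}|>s)\to0$, is enough for \eqref{eq:jiang}.

\subsection{Proof Outline}
We compare $W$ with a Gaussian-divisible matrix $\wt W=X+\sqrt tV$, where $t$ is a small negative power of $N$, and then analyse $\wt W$.

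For the comparison we use regularised eigenvectors and eigenvalues in the manner of Knowles--Yin \cite{KY13}, Landon--Lopatto--Marcinek \cite{LLM} and Benigni--Lopatto \cite{BL22}. The iteration of Erd\H os--Xu \cite{EX} turns additive errors into relative ones. From \cite{Osman} we take the use of this iteration for eigenvectors, and the idea of bounding the probability that a small gap and a large entry occur together. Instead of inclusion--exclusion, we compare a smoothed maximum over the entire array. The comparison also produces the resolvent bounds that it needs, by an induction on scales (compare \cite{KY17,LY}). This is why $4+\epsilon$ moments suffice.

For $\wt W$ we use no exact formula for eigenvectors and no eigenvector flow. In the eigenbasis of $X$, the law of $\wt W$ is invariant under conjugation by diagonal matrices of signs (phases if $\beta=2$). Conditionally on everything else, including the eigenvalues, all $N^2$ eigenvector entries are therefore linear forms in $N$ independent signs. Using the symmetry a second time, at time $t/2$, we reduce their covariances to an estimate for two resolvents on an almost global scale. This is a crude form of the approach to eigenstate thermalisation in \cite{CES}. A high-dimensional central limit argument as in \cite{CCK} then gives Gaussian tails. Small gaps are controlled by a change of variables in the eigenvalue density. No step depends on the symmetry class or on the position in the spectrum.

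\section{Preliminaries}
We write $\negl$ for a quantity that is $O(N^{-A})$ for every $A$. An event holds with overwhelming probability (w.o.p.) if its complement has probability $\negl$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le N^\epsilon\zeta$ w.o.p.\ for every $\epsilon>0$. All estimates are uniform in indices, bases and thresholds. Resolvent bounds for $\Im z\ge N^{-2}$ hold simultaneously in $z$ in bounded regions by a net argument, which we use without comment. We set $\av A=N^{-1}\tr A$ and $\Im A=(A-A^*)/2i$.

Define $\gamma_k$ by $\rho_{sc}((-\infty,\gamma_k])=(k-\frac12)/N$, and let $d_k:=N^{-2/3}\min(k,N+1-k)^{-1/3}\ge N^{-1}$. The square root behaviour of the semicircle density gives
\begin{align}
|l-k|^{2/3}\max(d_k,d_l)\lesssim|\gamma_l-\gamma_k|\lesssim|l-k|d_k,\qquad d_k\lesssim2-|\gamma_k|\asymp(Nd_k)^{-2}.\label{eq:gamma}
\end{align}
Let $m(z)$ be the Stieltjes transform of $\rho_{sc}$. It satisfies $z=-m-1/m$ and $|m|<1$, and $\Im m(E+i\eta)\lesssim(||E|-2|+\eta)^{1/2}$. The following lemma is the only random matrix estimate that we quote.

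\begin{lemma}[{\cite[Theorems 2.12 and 2.16]{BEKYY}, \cite[Theorem 7.6]{EKYY}}]\label{lem:local}
Let $W$ be a generalised Wigner matrix of order $\infty$, let $G(z)=(W-z)^{-1}$ and fix $\epsilon>0$. For deterministic unit vectors $\mbf v,\mbf w$ and $z=E+i\eta$ with $|E|\le10$ and $N^{-1+\epsilon}\le\eta\le10$,
\[
|\mbf v^*G(z)\mbf w-m(z)\mbf v^*\mbf w|\prec\sqrt{\frac{\Im m(z)}{N\eta}}+\frac1{N\eta},\qquad N|\mbf v^*\mbf u_k|^2\prec1,\qquad|\lambda_k-\gamma_k|\prec d_k.
\]
\end{lemma}

Given $p$ and $D$, we fix $\kappa\in(0,1/200]$ so small that
\begin{align}
p/2-p\kappa\ge2+D+\kappa,\qquad\text{and set}\qquad\delta:=\kappa/1000,\quad\rho:=N^{-10\delta},\quad h_k:=N^{-\delta}d_k.\label{eq:par}
\end{align}
If $p=\infty$, we use a large finite exponent in place of $p$ in \eqref{eq:par}.

We need three elementary facts. The first is
\begin{align}
Q(\mbf x-\epsilon)\le(1+C\sqrt\epsilon)Q(\mbf x),\qquad0<\epsilon\le1,\label{eq:shift}
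\end{align}
where $\epsilon$ is subtracted from every threshold. Indeed, $-T'(x)/T(x)\lesssim1+x^{-1/2}$ for $x>0$, so $T(x-\epsilon)\le aT(x)$ with $a=1+C\sqrt\epsilon$. If each of a family of independent events is retained independently with probability $1/a$, the probability of their union decreases by a factor of at most $a$. This gives \eqref{eq:shift}.

The second concerns $\smax(y):=\rho\log\sum_{i=1}^ne^{y_i/\rho}$. For fixed $r\geq1$, differentiation gives
\begin{align}
0\le\smax(y)-\max_iy_i\le\rho\log n,\qquad\sum_{i_1,\dots,i_r}|\partial_{i_1}\cdots\partial_{i_r}\smax(y)|\lesssim\rho^{1-r},\label{eq:smax}
\end{align}
with a constant independent of $n$. We also fix a smooth $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$.

The third is an abstract form of the iteration in \cite{EX}.

\begin{lemma}\label{lem:iter}
Let $\phi\le N^{-c}$ for some $c>0$, and let $(M_\theta)$ be real random variables such that, uniformly in $\theta,\theta'$ and $y\in\R$,
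\[
\P(M_\theta>y)\le\P(M_{\theta'}>y-\rho)+\phi\sup_{\theta''}\P(M_{\theta''}>y-2\rho)+\negl.
\]
Then $\P(M_\theta>y)\le(1+2\phi)\P(M_{\theta'}>y-3\rho\log N)+\negl$.
\end{lemma}
\begin{proof}
Take the supremum over $\theta$ and iterate $L=\lceil\log N\rceil$ times. The result is at most $\sum_{n<L}\phi^n\,\P(M_{\theta'}>y-2L\rho)+\phi^L+\negl$.
\end{proof}

\section{Moment Matching}
Let $V$ be a GOE or GUE matrix, with density proportional to $e^{-\beta N\tr V^2/4}$. The moments of an entry will mean the mixed moments of its real and imaginary parts. We begin with a variant of the usual matching construction (see \cite{EYY}).

\begin{lemma}\label{lem:match}
There is a generalised Wigner matrix $\wt W=X+\sqrt tV$ of order $\infty$, with $t\asymp N^{-\kappa}$ and $X$ independent of $V$, whose entries have the same first three moments as those of $W$ and the same fourth moments up to $O(N^{-2-\kappa})$. For $0\le s\le t$, the matrix $X+\sqrt sV$ is $(1-\varpi(t-s))^{1/2}$ times a generalised Wigner matrix of order $\infty$, where $\varpi=1+(2/\beta-1)/N$.
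\end{lemma}
\begin{proof}
Consider a real variable with moments $0,1,m_3,m_4$, and put $a=m_4-m_3^2\ge1$. Take the centred law on the two roots of $y^2-m_3y-a$ with weight $1/a$, and put the remaining mass at $0$. This law has the same four moments, and its support is bounded in terms of $m_4$. Applying this to the normalised real and imaginary parts of the entries, we may assume $p=\infty$.

Let $t_0=N^{-\kappa}$. Take independent Bernoulli variables $\zeta_{ij}$ of mean $(1-t_0)^3$ and independent centred Gaussians $g_{ij}$ with the same real covariance as $W_{ij}$. Then
\[
\wt W_{ij}:=(1-t_0)^{-1}\zeta_{ij}W_{ij}+\sqrt{t_0}\,g_{ij}
\]
has the required moments. By the lower bound on the covariances, $(g_{ij})$ is the sum of $\sqrt{c_0/4}\,V$ and an independent Gaussian matrix with independent entries. So we can take $t=c_0t_0/4$. The last claim holds because the variances in each row of $V$ sum to $\varpi$.
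\end{proof}

Let $\wh W_{ij}:=W_{ij}\mbf 1(|W_{ij}|\le N^{-\kappa})$. By Markov's inequality and \eqref{eq:par},
\begin{align}
\P(\wh W\ne W)\lesssim N^{2-p/2+p\kappa}\le N^{-D-\kappa}.\label{eq:trunc}
\end{align}
The truncation changes the first four moments by $O(N^{-p/2+p\kappa})=O(N^{-2-\kappa})$. We truncate $\wt W$ in the same way, which w.o.p.\ does not change it. Order the positions $i\le j$, and let $H^{(\alpha)}$ take its first $\alpha$ entries from $\wh W$ and the others from an independent truncated $\wt W$. Thus $H^{(0)}=\wt W$ w.o.p., and the last matrix is $\wh W$. The two variables exchanged at any step satisfy:
\begin{equation}
\parbox{0.85\textwidth}{both are bounded by $N^{-\kappa}$, their first four moments differ by $O(N^{-2-\kappa})$, and their fifth absolute moments are $O(N^{-2-\kappa})$.}\label{eq:swap}
\end{equation}

Let $\mc B_{ij}$ be the space of self-adjoint matrices (real if $\beta=1$) supported on the positions $(i,j)$ and $(j,i)$, and let $\partial_B$ denote the derivative in the direction $B$. We call a family of smooth real functions $\Phi$ of a self-adjoint matrix \emph{regular} if, w.o.p.\ and uniformly over the family,
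\begin{align}
|\partial_B^r\Phi(H^{(\alpha)}+A)|\le\rho^{-r},\qquad1\le r\le5,\label{eq:reg}
\end{align}
for all $\alpha,i,j$ and all $A,B\in\mc B_{ij}$ with $\|A\|\le2N^{-\kappa}$ and $\|B\|\le1$. Adding constants and changing signs preserve regularity.

\begin{proposition}\label{prop:compare}
Let $(\Phi_{s,a})$ be a regular family of at most $N^C$ functions, and let $\Phi=\max_s\min_a\Phi_{s,a}$. Then, uniformly in $\alpha,\alpha'$ and $y$,
\[
\P\bigl(\Phi(H^{(\alpha)})>y\bigr)\le(1+N^{-\kappa/2})\,\P\bigl(\Phi(H^{(\alpha')})>y-\rho\log^2N\bigr)+\negl.
\]
\end{proposition}
\begin{proof}
Let $M=\smax_s(-\smax_a(-\Phi_{s,a}))$ and $F=\psi((M-y)/\rho)$. By \eqref{eq:smax}, $|M-\Phi|\lesssim\rho\log N$. Wherever \eqref{eq:reg} holds for the whole family, the chain rule gives $|\partial^r_BM|\lesssim\rho^{1-2r}$ and $|\partial_B^rF|\lesssim\rho^{-2r}$.

Suppose that step $\alpha$ exchanges the entry $(i,j)$, and let $H^\circ$ be $H^{(\alpha)}$ with this entry set to zero. Let $\mc G$ be the event that these derivative bounds hold on the ball $\{H^\circ+A:A\in\mc B_{ij},\|A\|\le N^{-\kappa}\}$. It depends only on $H^\circ$ and holds w.o.p. On $\mc G$, the oscillation of $M$ over the ball is $O(\rho^{-1}N^{-\kappa})$, which is less than $\rho$. Let $\mc G'\subset\mc G$ be the event that in addition $M>y-\rho$ somewhere on the ball. On $\mc G\setminus\mc G'$ the function $F$ vanishes on the ball, while on $\mc G'$ we have $M(H^{(\alpha)})>y-2\rho$.

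On $\mc G'$, expand $F$ around $H^\circ$ to fourth order with a fifth order remainder. The exchanged entries are independent of $H^\circ$, so \eqref{eq:swap} yields
\[
|\E F(H^{(\alpha)})-\E F(H^{(\alpha-1)})|\lesssim N^{-2-\kappa}\rho^{-10}\,\P\bigl(M(H^{(\alpha)})>y-2\rho\bigr)+\P(\mc G^c).
\]
Sum over the steps and use $\mbf 1(M>y)\le F\le\mbf 1(M>y-\rho)$. We obtain the hypothesis of Lemma \ref{lem:iter} for the variables $M(H^{(\alpha)})$, with $\phi\lesssim N^{-9\kappa/10}$.
\end{proof}

To verify regularity we need resolvent bounds for all the $H^{(\alpha)}$. Let $\mc V$ consist of the coordinate vectors $\mbf e_i$ and the vectors $\mbf q_j$. For a self-adjoint $H$ with resolvent $G$, set
\[
\Gamma(z):=\max_{\mbf v,\mbf w\in\mc V}|\mbf v^*G(z)\mbf w|,\qquad\Theta(z):=\max_{\mbf v\in\mc V}\mbf v^*\Im G(z)\mbf v.
\]
Since $\eta\Im G(E+i\eta)$ increases with $\eta$ and $|\partial_\eta\mbf v^*G\mbf w|\le\Theta/\eta$, for $\eta'\le\eta$ we have
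\begin{align}
\Theta(E+i\eta')\le\frac\eta{\eta'}\Theta(E+i\eta),\qquad\Gamma(E+i\eta')\le\frac{2\eta}{\eta'}\Gamma(E+i\eta).\label{eq:mono}
\end{align}
Now let $A,B$ be as in \eqref{eq:reg} and let $G_A$ be the resolvent of $H+A$. If $\Gamma\le N^{\kappa/2}$, then for $\mbf v,\mbf w\in\mc V$ and $0\le r\le5$,
\begin{align}
|\partial_B^r\,\mbf v^*G_A\mbf w|\lesssim\Gamma^{r+1},\qquad|\partial_B^r\,\mbf v^*\Im G_A\mbf w|\lesssim\Gamma^r\Theta,\label{eq:der}
\end{align}
where $\Gamma$ and $\Theta$ refer to $H$. For $r=0$ this follows from $G_A=(1-G_AA)G$, from $\Im G_A=(1-G_AA)\Im G\,(1-G_AA)^*$, and from the Cauchy--Schwarz inequality for the positive matrix $\Im G$. For $r\ge1$ we use
\[
\partial_B^rG_A=(-1)^rr!(G_AB)^rG_A,\qquad\Im\bigl((G_AB)^rG_A\bigr)=\sum_{n=0}^r(G_AB)^n\Im G_A\,(BG_A^*)^{r-n}.
\]

\begin{lemma}\label{lem:apriori}
For every $H^{(\alpha)}$, and $z=E+i\eta$ with $|E|\le3$ and $N^{-2}\le\eta\le1$,
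\[
\Gamma(z)\prec1+\frac1{N\eta},\qquad\Theta(z)\prec\Psi(z):=\sqrt{||E|-2|+\eta}+\frac1{N\eta}.
\]
\end{lemma}
\begin{proof}
Let $\epsilon=1/n_0\le\delta$ with $n_0$ an integer. We prove the bounds for $\eta\ge N^{-n\epsilon}$ by induction on $n\le n_0-1$. They are trivial for $n=0$. Assume them for some $n\leq n_0-2$, and let $N^{-(n+1)\epsilon}\le\eta\le N^{-n\epsilon}$. By \eqref{eq:mono}, $\Gamma\prec N^\epsilon$ and $\Theta\prec N^{2\epsilon}\Psi$. By \eqref{eq:der}, the functions
\[
\pm\Re(\mbf v^*G\mbf w),\qquad\pm\Im(\mbf v^*G\mbf w),\qquad\mbf v^*\Im G\mbf v/\Psi
\]
have $r$th derivatives $O_\prec(N^{3\epsilon r})$, so they are regular. They are $O_\prec(1)$ at $H^{(0)}$ by Lemma \ref{lem:local}, and hence at every $H^{(\alpha)}$ by Proposition \ref{prop:compare}. This closes the induction. For $\eta<N^{-1+\epsilon}$, \eqref{eq:mono} gives $\Theta\le\Gamma\prec N^\epsilon/(N\eta)$, and $\epsilon$ is arbitrarily small.
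\end{proof}

We can now regularise the eigenvalues and eigenvectors. Let $\mc C_k:=\{l:|\lambda_l-\lambda_k|\le3h_k\}$.

\begin{lemma}\label{lem:reg}
There are smooth functions $\hat\lambda_k$ and $\wh Y_{kj}$ such that $\wh Y_{kj}$ and $g_k^\pm:=\pm(\hat\lambda_{k\pm1}-\hat\lambda_k)/h_k$ form a regular family, and such that for every $H^{(\alpha)}$, w.o.p.,
\begin{gather}
|\lambda_k-\gamma_k|\le N^\delta d_k,\qquad|\hat\lambda_k-\lambda_k|\le h_k/2,\label{eq:rig}\\
Y_{kj}-N^{-\delta/2}\le\wh Y_{kj}\le\sum_{l\in\mc C_k}Y_{lj}+N^{-\delta/2}.\label{eq:sandwich}
\end{gather}
\end{lemma}
\begin{proof}
Fix $k$ and write $h=h_k$, $\eta=N^{-\delta}h$ and $J=[\gamma_k-N^\delta d_k,\gamma_k+N^\delta d_k]$. For $|E-\gamma_k|\le2N^\delta d_k$ and $\eta\le\eta'\le h$, Lemma \ref{lem:apriori} and \eqref{eq:gamma} give
\begin{align}
\Gamma(E+i\eta')\prec N^{2\delta},\qquad\Theta(E+i\eta')\prec\frac1{N\eta'}\le N^{2\delta}.\label{eq:loc}
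\end{align}
Taking $\eta'=h$ and using the spectral decomposition, we get
\begin{align}
\sum_l\frac{(1+Y_{lj})h^2}{(\lambda_l-E)^2+h^2}\prec1.\label{eq:sum}
\end{align}

\emph{Eigenvalues.} The function $f(y)=\frac12+\frac1\pi(2\arctan y-\arctan\frac y2)$ increases from $0$ to $1$, and $|f(y)-\mbf 1(y>0)|\lesssim|y|^{-3}$. Define
\[
\mc N(E):=\sum_lf\Bigl(\frac{E-\lambda_l}\eta\Bigr),\qquad\hat\lambda_k:=\min J+\int_J\psi\bigl(3(k-\mc N(E))-2\bigr)\diff E.
\]
The integrand is $1$ if $\mc N(E)\le k-2/3$ and $0$ if $\mc N(E)\ge k-1/3$. By \eqref{eq:sum}, w.o.p.\ we have $\mc N(E)\le k-1+o(1)$ for all $E\in J$ with $E\le\lambda_k-h/2$, and $\mc N(E)\ge k-o(1)$ for all $E\in J$ with $E\ge\lambda_k+h/2$. So $\hat\lambda_k$ is within $h/2$ of the point of $J$ nearest to $\lambda_k$. Moreover,
\[
\partial_B\mc N(E)=-\frac1\pi\tr B\bigl(2\Im G(E+i\eta)-\Im G(E+2i\eta)\bigr).
\]
Hence \eqref{eq:der} and \eqref{eq:loc} give, at all the matrices $H^{(\alpha)}+A$ in \eqref{eq:reg},
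\[
|\partial_B^r\mc N(E)|\prec N^{2\delta r},\qquad|\partial_B^r\hat\lambda_k|/h\prec N^{4\delta r}.
\]
Thus $\hat\lambda_k/h$ and $g_k^\pm$ are regular. At $H^{(0)}$ we have $|\hat\lambda_k-\gamma_k|\le N^\delta d_k/3$ w.o.p., by Lemma \ref{lem:local}. Proposition \ref{prop:compare} transfers this to every $H^{(\alpha)}$, with $1/2$ in place of $1/3$. The point of $J$ nearest to $\lambda_k$ is then interior, so it equals $\lambda_k$. This proves \eqref{eq:rig}.

\emph{Eigenvectors.} Take a smooth $\chi$ with $\mbf 1_{[-1,1]}\le\chi\le\mbf 1_{[-2,2]}$ and define
\[
\wh Y_{kj}:=\frac N\pi\int\chi\Bigl(\frac{E-\hat\lambda_k}h\Bigr)\mbf q_j^*\Im G(E+i\eta)\mbf q_j\diff E.
\]
By \eqref{eq:der} and \eqref{eq:loc}, $|\partial_B^r\wh Y_{kj}|\prec Nh\cdot(N\eta)^{-1}N^{4\delta r}\le N^{5\delta r}$, which gives regularity. The spectral decomposition gives $\wh Y_{kj}=\sum_la_lY_{lj}$ with $0\le a_l\le1$. By \eqref{eq:rig}, $a_k\ge1-CN^{-\delta}$, and $a_l\lesssim h\eta/(\lambda_l-\lambda_k)^2$ for $l\notin\mc C_k$. Now \eqref{eq:sandwich} follows from \eqref{eq:sum} at $E=\lambda_k$.
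\end{proof}

\section{Gaussian-Divisible Matrices}
Throughout this section, $\lambda_k$ and $Y_{kj}$ refer to $\wt W=X+\sqrt tV$, whose spectrum is almost surely simple. We prove two propositions. The first gives Gaussian tails conditionally on the eigenvalues.

\begin{proposition}\label{prop:gauss}
The matrix $\wt W$ can be realised together with a $\sigma$-algebra $\mc F$, for which its eigenvalues are measurable, so that the following holds on an event in $\mc F$ of overwhelming probability.
\begin{enumerate}[i)]
\item There is a $c>0$ such that, for all $\mbf x\in[-1,\infty]^{N\times N}$,
\[
\P(Y_{kj}>x_{kj}\text{ for some }k,j\mid\mc F)=(1+O(N^{-c}))Q(\mbf x)+\negl.
\]
\item For fixed $r$, all $j$, all $x\geq-1$ and all $\mc C\subset[N]$ with $|\mc C|\le r$,
\[
\P\Bigl(\sum_{l\in\mc C}Y_{lj}>x\Bigm|\mc F\Bigr)\le(\log N)^{C_r}T(x)+\negl.
\]
\end{enumerate}
\end{proposition}

The second bounds the probability of a cluster of eigenvalues. Stronger bounds are known under other hypotheses (see \cite{BL22}, and \cite{MV} for arbitrary Gaussian perturbations). What we need is a bound that holds throughout the spectrum and loses no power of $t$.

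\begin{proposition}\label{prop:gaps}
For fixed $r\in\mathbb N$ and $C_1,\epsilon>0$, uniformly in $k\le N-r$,
\[
\P(\lambda_{k+r}-\lambda_k\le C_1h_k)\lesssim N^{-\delta r+\epsilon}.
\]
\end{proposition}

\subsection{Random Signs}\label{sec:signs}
Let $\tau=t/2$, and let $V_1,V_2$ be copies of $V$. Let $S_1,S_2$ be diagonal matrices whose entries are independent and uniform on $\{\pm1\}$ ($\beta=1$) or on the unit circle ($\beta=2$). We take $X,V_1,V_2,S_1,S_2$ to be independent. Diagonalise successively
\[
X=U_0\Lambda_0U_0^*,\qquad\Lambda_0+\sqrt\tau V_1=O_1\Lambda_1O_1^*,\qquad\Lambda_1+\sqrt\tau V_2=O_2\Lambda_2O_2^*,
\]
with increasing eigenvalues, and put $U_n=U_{n-1}S_nO_n$ for $n=1,2$. Then
\[
U_n\Lambda_nU_n^*=U_{n-1}\Lambda_{n-1}U_{n-1}^*+\sqrt\tau\,(U_{n-1}S_n)V_n(U_{n-1}S_n)^*.
\]
By the invariance of $V$, the matrix $U_1\Lambda_1U_1^*$ has the law of $X+\sqrt\tau V$, and we may take $\wt W=U_2\Lambda_2U_2^*$. Let $\mc F=\sigma(X,V_1,V_2,S_2)$, and let $\varepsilon_l$ be the entries of $S_1$. For $s=(k,j)$ we have $Y_{kj}=|\xi_s|^2$, where
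\begin{align}
\xi_s=\sum_l\varepsilon_la_{ls},\qquad a_{ls}=\sqrt N(\mbf q_j^*U_0)_l\,(\mbf w_k)_l,\qquad\mbf w_k=O_1S_2O_2\mbf e_k.\label{eq:xi}
\end{align}
The coefficients $a_{ls}$ and the eigenvalues $\Lambda_2$ are $\mc F$-measurable, and the $\varepsilon_l$ are independent of $\mc F$. To estimate the coefficients we use two lemmas, which are proved in the appendix.

\begin{lemma}\label{lem:overlap}
We have $\mu:=\max_{l,k}|(O_2)_{lk}|\prec N^{-1/2}\tau^{-5/2}$.
\end{lemma}

\begin{lemma}\label{lem:diag}
Let $B$ be a real diagonal matrix determined by $X$. Suppose that $\|B\|\prec1$, and that $|\av{B(\Lambda_0-\omega)^{-1}}|\prec(N\Im\omega)^{-1/2}$ simultaneously for $|\omega|\le6$, $\Im\omega\ge N^{-1/8}$. Then
\[
\sum_l|(O_1^*BO_1)_{ll}|^2\prec N^{7/8}\tau^{-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:coef}
With overwhelming probability,
\begin{align}
\max_{l,s}|a_{ls}|\le N^{-2/5},\qquad\max_{s,s'}\Bigl|\sum_la_{ls}\overline{a_{ls'}}-\delta_{ss'}\Bigr|\le N^{-1/25}.\label{eq:coef}
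\end{align}
\end{lemma}
\begin{proof}
The matrix $S_2$ is independent of $(X,O_1,O_2)$, and the rows of $O_1$ are unit vectors. Hoeffding's inequality therefore gives $|(\mbf w_k)_l|\prec\mu$. Since $\sqrt N|(\mbf q_j^*U_0)_l|\prec1$ by Lemma \ref{lem:local}, and $\tau\gtrsim N^{-1/200}$, the first bound follows from Lemma \ref{lem:overlap}.

For $s=(k,j)$ and $s'=(k',j')$, the expression inside the second modulus is $\mbf w_{k'}^*B\mbf w_k$, where $B$ is diagonal with
\[
B_{ll}=N(\mbf q_j^*U_0)_l\overline{(\mbf q_{j'}^*U_0)_l}-\delta_{jj'}.
\]
We have $\|B\|\prec1$, and Lemma \ref{lem:local} gives
\[
\av{B(\Lambda_0-\omega)^{-1}}=\mbf q_j^*(X-\omega)^{-1}\mbf q_{j'}-\delta_{jj'}\av{(X-\omega)^{-1}}=O_\prec\bigl((N\Im\omega)^{-1/2}\bigr).
\]
Exchanging $j$ and $j'$ gives the same for $B^*$. So Lemma \ref{lem:diag} applies to the real and imaginary parts of $B$. With $B'=O_1^*BO_1$ and $\varepsilon'_l=(S_2)_{ll}$,
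\[
\mbf w_{k'}^*B\mbf w_k=\sum_{l,n}\overline{\varepsilon'_l}\varepsilon'_n\,\overline{(O_2)_{lk'}}\,B'_{ln}\,(O_2)_{nk}.
\]
By the Hanson--Wright inequality, the terms with $l\ne n$ contribute
\[
O_\prec\Bigl(\mu\Bigl(\sum_n|(O_2)_{nk}|^2\sum_l|B'_{ln}|^2\Bigr)^{1/2}\Bigr)=O_\prec(\mu\|B\|).
\]
By Cauchy--Schwarz, the terms with $l=n$ contribute at most $\mu(\sum_l|B'_{ll}|^2)^{1/2}$. The total is $O_\prec(N^{-1/16}\tau^{-3})$, and $\frac1{16}-\frac3{200}>\frac1{25}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}
We condition on $\mc F$ and assume \eqref{eq:coef}. For $\beta=2$ we identify $\mathbb C$ with $\R^2$.

We begin with ii). Let $\boldsymbol\zeta=(\xi_{(l,j)})_{l\in\mc C}$. Its covariance matrix has norm at most $\nu=1+rN^{-1/25}$. Since $\E e^{\Re(\varepsilon_lz)}\le e^{|z|^2/2\beta}$, we have $\E e^{\Re\mbf v^*\boldsymbol\zeta}\le e^{\nu\|\mbf v\|^2/2\beta}$. Averaging over a centred Gaussian $\mbf v\in\R^{\beta|\mc C|}$ with covariance $2\theta$ times the identity, we find
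\[
\E e^{\theta\|\boldsymbol\zeta\|^2}\le(1-2\nu\theta/\beta)^{-\beta|\mc C|/2},\qquad0<\theta<\beta/2\nu.
\]
Take $\theta=\frac\beta2(1-\log^{-2}N)$. For $x\le\log^2N$, Markov's inequality gives the bound $C(2\log^2N)^re^{-\beta x/2}$. This proves ii) in that range, because $T(x)\gtrsim e^{-\beta x/2}/\log N$ there. For larger $x$ the probability is $\negl$ by monotonicity.

For i), thresholds above $\log^2N$ can be replaced by $\infty$ at a cost $\negl$ on both sides, by ii). We discard the corresponding indices, and assume that some remain. Define
\[
M(\xi):=\smax_s\bigl(\sqrt{1+|\xi_s|^2}-\sqrt{1+x_s}\bigr),\qquad F:=\psi\bigl((M-y)/\rho\bigr).
\]
The function $M$ is $1$-Lipschitz for the maximum norm. By \eqref{eq:smax}, for $1\le r\le3$ the absolute values of all partial derivatives of $F$ of order $r$ sum to $O(\rho^{-r})$. They vanish unless $M>y-\rho$.

Let $\mbf Z=(Z_s)$ be independent Gaussians and $\xi^\theta=\sqrt\theta\,\xi+\sqrt{1-\theta}\,\mbf Z$ for $0\le\theta\le1$. With $\mbf a_l=(a_{ls})_s$,
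\[
\frac{\mathrm d}{\mathrm d\theta}\E F(\xi^\theta)=\frac1{2\sqrt\theta}\sum_l\E\,\nabla F(\xi^\theta)[\varepsilon_l\mbf a_l]-\frac1{2\sqrt{1-\theta}}\E\,\nabla F(\xi^\theta)[\mbf Z].
\]
In the last term we integrate by parts. In the $l$th summand we expand $\nabla F$ to first order around $\xi^\theta-\sqrt\theta\,\varepsilon_l\mbf a_l$, which is independent of $\varepsilon_l$. The zeroth order term has mean zero. In the first order term we average over $\varepsilon_l$ and then move the Hessian back to $\xi^\theta$. All intermediate points are within $N^{-2/5}\le\rho$ of $\xi^\theta$ in the maximum norm. If $\Sigma_\xi$ and $\Sigma_Z$ are the real covariance matrices, the result is
\[
\frac{\mathrm d}{\mathrm d\theta}\E F(\xi^\theta)=\frac12\E\tr\bigl((\Sigma_\xi-\Sigma_Z)\nabla^2F(\xi^\theta)\bigr)+O\Bigl(\rho^{-3}\sum_l\|\mbf a_l\|_\infty^3\Bigr)\P\bigl(M(\xi^\theta)>y-2\rho\bigr).
\]
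By \eqref{eq:coef}, the entries of $\Sigma_\xi-\Sigma_Z$ are $O(N^{-1/25})$; for $\beta=2$ we also use $\E\varepsilon_l^2=0$. Moreover $\sum_l\|\mbf a_l\|^3_\infty\le N^{-1/5}$. The derivative is therefore at most $N^{-1/30}\P(M(\xi^\theta)>y-2\rho)$ in absolute value.

Integrating in $\theta$ gives the hypothesis of Lemma \ref{lem:iter} for the variables $M(\xi^\theta)$. We apply the lemma in both directions and remove the smoothing by \eqref{eq:smax}. Since $x_s\le\log^2N$, a shift of $\sqrt{1+x_s}$ by $O(\rho\log N)$ shifts $x_s$ by less than $\rho'=\rho\log^3N$. Thus
\[
(1-2N^{-1/30})Q(\mbf x+\rho')-\negl\le\P(|\xi_s|^2>x_s\text{ for some }s)\le(1+2N^{-1/30})Q(\mbf x-\rho')+\negl.
\]
Now i) follows from \eqref{eq:shift}.\qed

\subsection{Proof of Proposition \ref{prop:gaps}}
Given $X$, the density of the ordered eigenvalues is proportional to
\begin{align}
\prod_{i<l}|\lambda_i-\lambda_l|^\beta\,e^{-\frac{\beta N}{4t}\sum_l\lambda_l^2}\,\mc I(\lambda),\qquad\mc I(\lambda)=\int e^{\frac{\beta N}{2t}\tr XU\operatorname{diag}(\lambda)U^*}\diff U,\label{eq:density}
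\end{align}
where the integral is over the orthogonal or unitary group. The function $\mc I$ is convex and symmetric. Hence $\mc I(\lambda')\ge\mc I(\lambda)$ whenever $\lambda'$ majorises $\lambda$ (see also \cite{MN}). We will open the small gaps in such a way that the density hardly decreases.

Let $K=\lceil N^{\epsilon'}\rceil$ with $\epsilon'>0$ small, and write $d=d_k$. By Lemma \ref{lem:local} we may restrict to the set $\mc R$ on which $|\lambda_l-\gamma_l|\le K^{1/2}d_l$ for all $l$. On $\mc R$, \eqref{eq:gamma} gives
\begin{align}
|\lambda_l-\lambda_k|\gtrsim|l-k|^{2/3}d\quad(|l-k|\ge K),\qquad|\lambda_l-\lambda_k|\lesssim Kd\quad(|l-k|\le2K).\label{eq:spacing}
\end{align}
Set $\lambda_0=-\infty$ and $\lambda_{N+1}=\infty$. By the first bound, applied at $k$ and $k+r$, there are indices $a\in[k-K,k]$ and $b\in[k+r,k+r+K]$ in $[N]$ such that
\begin{align}
\lambda_a-\lambda_{a-1}\ge d/K,\qquad\lambda_{b+1}-\lambda_b\ge d/K.\label{eq:outer}
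\end{align}
Fix $a$ and $b$, and let $\mc A$ be the set of ordered $\lambda\in\mc R$ that satisfy \eqref{eq:outer} and $\lambda_{k+r}-\lambda_k\le C_1h_k$.

For $k\le i<k+r$, define $\mbf v^{(i)}\in\R^N$ by
\[
v_l^{(i)}=\mbf 1(l>i)-\frac{b-i}{b-a+1}\quad\text{for }a\le l\le b,\qquad v_l^{(i)}=0\quad\text{otherwise}.
\]
Its coordinates sum to zero. Adding it to $\lambda$ increases $\lambda_{i+1}-\lambda_i$ by one and fixes the other gaps inside $[a,b]$. Let $\lambda\in\mc A$ and $\lambda'=\lambda+\sum_is_i\mbf v^{(i)}$ with $0\le s_i\le s_*:=K^{-7}d$. By \eqref{eq:outer}, $\lambda'$ is ordered, and it majorises $\lambda$. So neither $\mc I$ nor any factor $|\lambda_i-\lambda_l|$ with $i,l\in[a,b]$ decreases.

The logarithm of the remaining factors in \eqref{eq:density} changes by $\sum_{l=a}^b(\varphi(\lambda'_l)-\varphi(\lambda_l))$, where
\[
\varphi(y)=\beta\sum_{l\notin[a,b]}\log|y-\lambda_l|-\frac{\beta N}{4t}y^2.
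\]
The interval $[\lambda_a-d/2K,\lambda_b+d/2K]$ has length $O(Kd)$, and on it $|\varphi''|\lesssim K^4d^{-2}$. To see this, use \eqref{eq:outer} for $|l-k|\le K^2$, use \eqref{eq:spacing} for the other $l$, and note that $N/t\le N^{4/3}\le d^{-2}$. The displacements sum to zero, so we may subtract $\varphi'(\lambda_a)y$ from $\varphi$. The change is therefore $O(K\cdot s_*\cdot K^4d^{-2}\cdot Kd)=O(K^{-1})$.

It follows that, given $X$, each translate $\mc A+\sum_is_i\mbf v^{(i)}$ has probability at least $\frac12\P(\mc A\mid X)$. In this translate, the $i$th gap lies in $[s_i,s_i+C_1h_k]$. The translates with $s_i\in2C_1h_k\mathbb Z\cap[0,s_*]$ are thus disjoint, and
\[
\P(\mc A\mid X)\lesssim(h_k/s_*)^r=K^{7r}N^{-\delta r}.
\]
Summing over the $O(K^2)$ pairs $(a,b)$ and taking $\epsilon'$ small completes the proof.\qed

\section{Proofs of the main results}
We write $\wh\P$ and $\wt\P$ for probabilities concerning $\wh W$ and $\wt W$, and abbreviate the event $\{Y_{kj}>x_{kj}\text{ for some }k,j\}$ to $\{\exists\,Y>\mbf x\}$.

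\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{eq:trunc}, it suffices to prove that for some $c>0$
\begin{align}
\wh\P(\exists\,Y>\mbf x)=(1+O(N^{-c}))Q(\mbf x)+\negl.\label{eq:core}
\end{align}
Let $\sigma=\sum_{k,j}T(x_{kj})$. We may assume $\sigma\le\log^2N$. Otherwise, raise some thresholds to $\infty$ until $\sigma\in[\log^2N-1,\log^2N]$. The new array has $Q=1-\negl$, and \eqref{eq:core} for it implies \eqref{eq:core} for $\mbf x$ by monotonicity. Since $Q(\mbf x)\ge1-e^{-\sigma}$, we now have $\sigma\lesssim Q(\mbf x)\log^2N$. Pairs with $x_{kj}=\infty$ are omitted below.

Put $\epsilon=N^{-\delta/2}$, which exceeds $\rho\log^2N$. Call $k$ \emph{isolated} if $|\lambda_l-\lambda_k|>8h_k$ for all $l\ne k$, and let
\[
\mc E:=\wt\P\Bigl(\text{for some }k,j,\ k\text{ is not isolated and }\sum_{l\in\mc C_k}Y_{lj}>x_{kj}-3\epsilon\Bigr).
\]
By Proposition \ref{prop:gaps}, a given $k$ fails to be isolated with probability $O(N^{-3\delta/4})$. By the same proposition, for fixed $r$, the probability that $|\mc C_k|>2r$ for some $k$ is $O(N^{2-\delta r})$. These events and the sets $\mc C_k$ are $\mc F$-measurable. Proposition \ref{prop:gauss} ii) and a union bound therefore give
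\[
\mc E\lesssim N^{-3\delta/4}(\log N)^{C_{2r}}\sigma+N^{2-\delta r}.
\]
Since $r$ is arbitrary,
\begin{align}
\mc E\le N^{-\delta/2}Q(\mbf x)+\negl.\label{eq:bad}
\end{align}

In the next two displays we omit additive errors $\negl$. For the upper bound, apply \eqref{eq:sandwich}, then Proposition \ref{prop:compare} to $\max_{k,j}(\wh Y_{kj}-x_{kj})$, and then \eqref{eq:sandwich} again:
\begin{align*}
\wh\P(\exists\,Y>\mbf x)\le\wh\P(\exists\,\wh Y>\mbf x-\epsilon)&\le(1+N^{-\kappa/2})\,\wt\P(\exists\,\wh Y>\mbf x-2\epsilon)\\
&\le(1+N^{-\kappa/2})\bigl(\wt\P(\exists\,Y>\mbf x-3\epsilon)+\mc E\bigr).
\end{align*}

For the lower bound, consider
\[
\Phi:=\max_{k,j}\min\bigl(\wh Y_{kj}-x_{kj}-\epsilon,\ g_k^+-5,\ g_k^--5\bigr),
\]
where $g_1^-$ and $g_N^+$ are left out. By \eqref{eq:rig}, w.o.p.\ $g_k^\pm$ differs from $|\lambda_{k\pm1}-\lambda_k|/h_k$ by less than $2$. If $k$ is isolated and $Y_{kj}>x_{kj}+3\epsilon$, then \eqref{eq:sandwich} gives $\Phi>\epsilon$. Conversely, if $\Phi>0$, then a maximising pair has $\mc C_k=\{k\}$ and hence $Y_{kj}>x_{kj}$. Proposition \ref{prop:compare} now gives
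\[
\wt\P(\exists\,Y>\mbf x+3\epsilon)-\mc E\le\wt\P(\Phi>\epsilon)\le(1+N^{-\kappa/2})\,\wh\P(\Phi>0)\le(1+N^{-\kappa/2})\,\wh\P(\exists\,Y>\mbf x).
\]
The two bounds, together with Proposition \ref{prop:gauss} i), \eqref{eq:shift} and \eqref{eq:bad}, prove \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $D'\in(D,p/2-2)$, and apply Theorem \ref{thm1} with exponent $D'$ in the coordinate basis. Let $\mc K\subset[N]$ be deterministic and nonempty, with $|\mc K|N^{-D}\to0$. Take $x_{kj}=b(N^{D+1})$ for $k\in\mc K$ and $x_{kj}=\infty$ otherwise. Then
\[
\P\Bigl(\max_{k\in\mc K}N\|\mbf u_k\|_\infty^2>b(N^{D+1})\Bigr)=(1+o(1))|\mc K|N^{-D}.
\]
This contains \eqref{eq:single}. For \eqref{eq:window}, choose $\kappa$ in \eqref{eq:par} for $D'$, and so small that $2\delta<\epsilon$. By \eqref{eq:gamma}, only $O(N^{3\delta/2})$ indices $k$ have $\gamma_k$ within $N^\delta d_k$ of an endpoint of $I$. By \eqref{eq:rig} and \eqref{eq:trunc}, outside an event of probability $O(N^{-D'})$, the set $\{k:\lambda_k\in I\}$ therefore lies between two deterministic sets of size $(1+o(1))N\rho_{sc}(I)$. Apply the last display to both.
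\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{eq:trunc} we may work with $\wh W$. Fix $L\in\mathbb N$ and divide $\mc S$ into $L$ blocks whose sizes differ by at most one. Apply \eqref{eq:core} with thresholds that are constant on each block. It shows that the block maxima of $Y_{kj}-b(|\mc S|)$ converge jointly to independent variables with distribution function $\exp(-e^{-\beta x/2}/L)$. These are the maxima of $L$ independent Poisson processes whose superposition is the claimed limit.

Put $u=e^{-\beta y/2}$. By \eqref{eq:core} with one finite threshold, the expected number of points above $y$ tends to $u$. The expected number of blocks containing such a point tends to $L(1-e^{-u/L})\ge u-u^2/2L$. Hence, with probability at least $1-u^2/2L-o(1)$, every point above $y$ is a block maximum. The same is true of the limiting processes. Let $N\to\infty$ and then $L\to\infty$.
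\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take independent uniform signs $s_{ij}$, $i\le j$, and independently mark each position with probability $N^{-p/2}$. Put $W_{ij}=10s_{ij}$ at marked positions and $W_{ij}=as_{ij}/\sqrt N$ elsewhere, where $a\in(0,1)$ makes the variance $1/N$. Then \eqref{eq:wigner} holds. With probability $\gtrsim N^{2-p/2}$, exactly one position is marked and $W^0=(as_{ij}/\sqrt N)$ has norm at most $3$. On this event $\|W\|\ge10$. A unit eigenvector $\mbf u$ for the eigenvalue of largest modulus then satisfies
\[
7\le\|(W-W^0)\mbf u\|\le10\sqrt2\,\|\mbf u\|_\infty.\qedhere
\]
\end{proof}

\appendix
\section{Proofs for subsection \ref{sec:signs}}
\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Let $G$ be the resolvent of $\Lambda_1+\sqrt\tau V_2$ at $z=E+i\eta$, where $|E|\le3$ and $\eta=N^{-1}\tau^{-3}$. This matrix has the spectrum of $\wt W$, so $\av G=m+O_\prec(\tau^{3/2})$ by Lemma \ref{lem:local}. Let $G^{(l)}$ be the resolvent of the minor without row and column $l$, and let $\mbf v$ be the $l$th column of $V_2$ without its diagonal entry. The Hanson--Wright inequality, the identity $\eta\,G^{(l)}G^{(l)*}=\Im G^{(l)}$ and interlacing give
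\[
\mbf v^*G^{(l)}\mbf v=\av G+O_\prec\bigl((N\eta)^{-1/2}\bigr)=m+O_\prec(\tau^{3/2}).
\]
By the Schur complement formula,
\[
G_{ll}^{-1}=(\Lambda_1)_{ll}+\sqrt\tau(V_2)_{ll}-z-\tau\mbf v^*G^{(l)}\mbf v=(\Lambda_1)_{ll}-z-\tau m+O_\prec(\tau^{5/2}).
\]
Put $a=\sqrt{1-\tau}$. By Lemmas \ref{lem:match} and \ref{lem:local}, $(\Lambda_1)_{ll}$ is within $O_\prec(N^{-2/3})$ of $[-2a,2a]$. From $z=-m-1/m$ and $|m|<1$ we get, for every real $\theta$,
\[
|z+\tau m-2a\cos\theta|=\frac{|1+ame^{i\theta}||1+ame^{-i\theta}|}{|m|}\ge(1-a)^2\ge\frac{\tau^2}4.
\]
Thus $|G_{ll}|\lesssim\tau^{-2}$ w.o.p. Taking $E=\lambda_k$, we find $|(O_2)_{lk}|^2\le\eta\Im G_{ll}\lesssim N^{-1}\tau^{-5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
We condition on $X$ and take expectations over $V_1$. Let $\eta=N^{-1/8}$, and let $G$ be the resolvent of $\Lambda_0+\sqrt\tau V_1$ at $z=E+i\eta$, for the moment with $|E|\le4$. Put
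\[
\mathfrak m=\E\av G,\qquad\omega=z+\tau\mathfrak m,\qquad R=(\Lambda_0-\omega)^{-1}.
\]
Then $\|G\|,\|R\|\le\eta^{-1}$ and
\begin{align}
G=R-R(\sqrt\tau V_1+\tau\mathfrak m)G.\label{eq:GR}
\end{align}
By Gaussian concentration, for deterministic $A$, the variables $\av{AG}$ and $\av{GBG^*B}$ are subgaussian around their means on the scales $\|A\|\eta^{-2}N^{-1}$ and $\|B\|^2\eta^{-3}N^{-1}$ respectively. Gaussian integration by parts in \eqref{eq:GR} gives
\begin{align}
\E\av{AG}-\av{AR}=\tau\E\bigl[(\av G-\mathfrak m)\av{ARG}\bigr]+O(\|A\|\eta^{-3}N^{-1})=O(\|A\|N^{-1/2}).\label{eq:one}
\end{align}
The first error term, and the error term in \eqref{eq:two} below, account for the transposed terms that appear when $\beta=1$.

Take $A=1$. Since $\Im\omega=\eta+\tau\Im\mathfrak m$, we obtain $\av{RR^*}=\Im\av R/\Im\omega\le2/\tau$. In particular $|\mathfrak m|\lesssim\tau^{-1/2}$, so $|\omega|\le6$. Now take $A=B$. The hypothesis on $B$ and concentration give $\E|\av{BG}|\prec N^{-7/16}$, and hence
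\begin{align}
\E|\av{GBG^*}|=\eta^{-1}\E|\Im\av{BG}|\prec N^{-5/16}.\label{eq:small}
\end{align}

Next, substitute \eqref{eq:GR} for the first factor in $\av{GBG^*B}$ and integrate by parts:
\begin{align}
\E\av{GBG^*B}={}&\E\av{RBG^*B}+\tau\E\bigl[(\av G-\mathfrak m)\av{RGBG^*B}\bigr]\nonumber\\
&+\tau\E\bigl[\av{GBG^*}\av{G^*BR}\bigr]+O(\|B\|^2\eta^{-4}N^{-1}).\label{eq:two}
\end{align}
By \eqref{eq:one}, the first term is $\av{RBR^*B}+O_\prec(N^{-3/8})=O_\prec(\tau^{-1})$. The second is $O_\prec(\eta^{-5}N^{-1})=O_\prec(N^{-3/8})$ by concentration. The third is $O_\prec(N^{-5/16}\eta^{-2})=O_\prec(N^{-1/16})$ by \eqref{eq:small}. Using concentration once more, we get $|\av{GBG^*B}|\prec\tau^{-1}$ for $|E|\le4$.

For $|E|>4$ we have $|\av{GBG^*B}|\le\|B\|^2(|E|-3)^{-2}$ on the event $\|\Lambda_1\|\le3$, which holds w.o.p. Finally, let $B'=O_1^*BO_1$ and let $\nu_l$ be the entries of $\Lambda_1$. The spectral decomposition and the residue theorem give
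\[
\tau^{-1}\succ\Re\int_\R\av{GBG^*B}\diff E=\frac1N\sum_{l,n}\frac{4\pi\eta\,|B'_{ln}|^2}{(\nu_l-\nu_n)^2+4\eta^2}\ge\frac\pi{N\eta}\sum_l|B'_{ll}|^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBS} Z. Bao, T. Bucht and K. Schnelli. Order statistics for edge eigenvectors of Wigner matrices. arXiv:2606.17425.
\bibitem{BL22} L. Benigni and P. Lopatto. Optimal delocalization for generalized Wigner matrices. \emph{Adv. Math.} 396 (2022).
\bibitem{BL26} L. Benigni and P. Lopatto. Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419.
\bibitem{BEKYY} A. Bloemendal, L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19 (2014).
\bibitem{BY} P. Bourgade and H.-T. Yau. The eigenvector moment flow and local quantum unique ergodicity. \emph{Comm. Math. Phys.} 350 (2017).
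\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013).
\bibitem{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388 (2021).
\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.} 18 (2013).
\bibitem{EM} L. Erd\H os and B. McKenna. Extremal statistics of quadratic forms of GOE/GUE eigenvectors. arXiv:2208.12206.
\bibitem{ESY} L. Erd\H os, B. Schlein and H.-T. Yau. Local semicircle law and complete delocalization for Wigner random matrices. \emph{Comm. Math. Phys.} 287 (2009).
\bibitem{EX} L. Erd\H os and Y. Xu. Small deviation estimates for the largest eigenvalue of Wigner matrices. \emph{Bernoulli} 29 (2023).
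\bibitem{EYY} L. Erd\H os, H.-T. Yau and J. Yin. Universality for generalized Wigner matrices with Bernoulli distribution. \emph{J. Comb.} 2 (2011).
\bibitem{Jiang} T. Jiang. Maxima of entries of Haar distributed matrices. \emph{Probab. Theory Related Fields} 131 (2005).
\bibitem{KY13} A. Knowles and J. Yin. Eigenvector distribution of Wigner matrices. \emph{Probab. Theory Related Fields} 155 (2013).
\bibitem{KY17} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{LLM} B. Landon, P. Lopatto and J. Marcinek. Comparison theorem for some extremal eigenvalue statistics. \emph{Ann. Probab.} 48 (2020).
\bibitem{LY} J. O. Lee and J. Yin. A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163 (2014).
\bibitem{MV} O. Mangoubi and N. K. Vishnoi. Private low-rank approximation for covariance matrices, Dyson Brownian motion, and eigenvalue-gap bounds for Gaussian perturbations. arXiv:2502.07657.
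\bibitem{MY} J. Marcinek and H.-T. Yau. High dimensional normality of noisy eigenvectors. \emph{Comm. Math. Phys.} 395 (2022).
\bibitem{MN} C. McSwiggen and J. Novak. Majorization and spherical functions. \emph{Int. Math. Res. Not.} (2022).
\bibitem{Osman} M. Osman. Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices. arXiv:2609.11630.
\end{thebibliography}

\end{document}
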